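\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\oo{\Omega}
\newcommand\ii{\int_\Omega}
\newcommand\nn{\nabla}
\newcommand\yy{\infty}
\newcommand\vp{\varphi}
\newcommand\ds{\,{\rm d}s}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf A short proof of global boundedness in the forager-exploiter}\\[2mm]
{\Large\bf model with/without growth sources}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We consider the Neumann problem for the forager-exploiter system
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),\\[1mm]
v_t=\Delta v-\xi\nn\cdot(v\nn u)+\eta_2(v-v^l),\\[1mm]
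w_t=\Delta w-\lambda(u+v)w-\mu w+r(x,t)
\end{array}\right.
\]
in a smooth bounded domain of $\mathbb R^n$, $n\ge2$. J.~Wang and M.~Wang obtained global bounded classical solutions for small data or weak taxis when $\eta_1=\eta_2=0$, and for one or two logistic sources when $n=2$. We give a short proof of their four theorems. It rests on one interpolated estimate for the heat semigroup, which shows that a density inherits any regularity between $W^1_q$ and that of the signal it follows. The estimate is applied first to $u$ and then to $v$. Maximal regularity, the higher-order gradient energies and their boundary terms are not needed.
\end{quote}

\section{Introduction}

The subject of this paper is the taxis cascade
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),&x\in\oo,\ t>0,\\[1mm]
v_t=\Delta v-\xi\nn\cdot(v\nn u)+\eta_2(v-v^l),&x\in\oo,\ t>0,\\[1mm]
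w_t=\Delta w-\lambda(u+v)w-\mu w+r(x,t),&x\in\oo,\ t>0,\\[1mm]
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\oo,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\oo,
\end{array}\right.
\end{equation}
in which foragers $u$ are attracted by a nutrient $w$, and exploiters $v$ are attracted by the foragers. Here $\oo\subset\mathbb R^n$, $n\ge2$, is a smooth bounded domain with outer normal $\nu$. The parameters satisfy $\chi,\xi,\lambda,\mu>0$, $\eta_1,\eta_2\ge0$ and $m,l>1$, and the nutrient supply satisfies
\[
0\le r\in C^1(\bar\oo\times[0,\yy)),\qquad r_*:=\sup r<\yy .
\]

The model is due to Tania et al.\ \cite{Tania}. Without sources, Tao and Winkler \cite{TW} proved global boundedness on an interval. Generalized solutions in higher dimensions were constructed by Winkler \cite{W19} and, with sources in the plane, by Black \cite{Black}. Classical solutions for $n\ge2$ were obtained by J.~Wang and M.~Wang \cite[Theorems 1.1--1.4]{WW}, and these are the results reproved here. Their condition on the exponents for two sources in the plane was relaxed to $m\ge2$, $l\ge3$ by Xu, Mu and Xin \cite{XMX}, and to $m\ge2$, $l>2$ by J.~Wang \cite{Wang}. Recently Cao, Chu and Jin studied periodic solutions \cite{CCJ1} and a parabolic-elliptic variant with large data \cite{CCJ2}.

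To see where the difficulty lies, recall that small solutions of the Keller-Segel system can be controlled by $L^p$-$L^q$ estimates for the heat semigroup \cite{W10,Cao}. In \eqref{1.1} one also has to bound $\nn u$. This leads to the operator $\nn e^{t\Delta}\nn\cdot$, whose norm in $L^q$ is of the nonintegrable order $1/t$. The proof in \cite{WW} instead differentiates $\ii|\nn u|^{2p}$ and $\ii|\nn v|^{2p}$ in time. It handles the resulting terms by a weighted interpolation inequality and a boundary trace estimate, and it controls $\Delta w$ and $\Delta u$ by maximal Sobolev regularity. The later papers \cite{Wang,CCJ1} follow the same scheme.

We stay with the variation-of-constants formula. If the signal has $1+\theta$ derivatives in $L^q$, the singularity $t^{-1}$ improves to $t^{-1+\theta/2}$, and the density acquires $1+\sigma$ derivatives for every $\sigma<\theta$. The cascade has only two links, so this loss is harmless. For a small $\alpha>0$ we bound
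\[
1+2\alpha\ \text{ derivatives of }w,\qquad\text{then }1+\alpha\ \text{ derivatives of }u,\qquad\text{then one derivative of }v.
\]
One lemma (Lemma \ref{link}) treats both links, with or without sources and for signals of any size.

We write $\|\cdot\|_p$ for the norm of $L^p(\oo)$, and $C$ for positive constants that may change from line to line. The initial data are assumed to satisfy
\[
u_0,v_0,w_0\in W^1_\yy(\oo),\qquad u_0,v_0,w_0\ge0,\ \not\equiv0 .
\]
The further assumption $u_0,w_0\in W^2_\yy(\oo)$ of \cite{WW} is not used. By a \emph{global classical solution} we mean a nonnegative solution in $[C(\bar\oo\times[0,\yy))\cap C^{2,1}(\bar\oo\times(0,\yy))]^3$. The bound to be proved is
\begin{equation}\label{bound}
\sup_{t>0}\Big(\|u(t)\|_{W^1_s(\oo)}+\|v(t)\|_{W^1_s(\oo)}+\|w(t)\|_{W^1_s(\oo)}\Big)<\yy\quad\text{for every }s\in(n,\yy).
\end{equation}

The first two results concern the system without sources.

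\begin{theo}\label{t1}
Let $n\ge2$, $\eta_1=\eta_2=0$, $n<q<\yy$ and $M\ge\|v_0\|_\yy$. For any $\chi,\xi>0$ there is $\varepsilon=\varepsilon(\chi,\xi,M,q,\lambda,\mu,\oo)>0$ with the following property. If
\[
\|u_0\|_{W^1_q(\oo)}+\|w_0\|_{W^1_q(\oo)}+r_*\le\varepsilon,
\]
then \eqref{1.1} has a unique global classical solution, and \eqref{bound} holds.
\end{theo}

\begin{theo}\label{t2}
Let $n\ge2$ and $\eta_1=\eta_2=0$, and fix $(u_0,v_0,w_0)$ and $r$. There are $\chi_0,\xi_0>0$ such that for $\chi\le\chi_0$ and $\xi\le\xi_0$ problem \eqref{1.1} has a unique global classical solution, and \eqref{bound} holds.
\end{theo}

In the plane, a source for the foragers removes the restriction on $\chi$, and a second source removes the restriction on $\xi$.

\begin{theo}\label{t3}
Let $n=2$, $\eta_1>0$, $m\ge2$ and $\eta_2=0$, and fix all data except $\xi$. There is $\xi_0>0$ such that for $\xi\le\xi_0$ problem \eqref{1.1} has a unique global classical solution, and \eqref{bound} holds.
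\end{theo}

\begin{theo}\label{t4}
Let $n=2$, $\eta_1,\eta_2>0$, $m\ge2$ and $l>2$. Then \eqref{1.1} has a unique global classical solution, and \eqref{bound} holds.
\end{theo}

\begin{remark}\rm
These statements contain Theorems 1.1--1.4 of \cite{WW}. For the first one, take $q=2p$ with $p=\min\{k\in\mathbb N:k>n/2\}$ and use $W^1_{2(p+1)}(\oo)\hookrightarrow W^1_{2p}(\oo)$. The threshold $\varepsilon$ in \cite{WW} also depends on $\|v_0\|_\yy$, through the quantities $G_0,H_0$ in \cite[Lemma 3.6]{WW}. There it depends on $\|w_0\|_{W^2_{p+1}(\oo)}$ as well, which is not the case here. The fourth theorem of \cite{WW} assumes $m\ge2$ and a condition implying $l\ge3$. The wider range in Theorem \ref{t4} is that of \cite[Theorem 1.2]{Wang}, where the data lie in $W^2_\yy(\oo)$ and satisfy the boundary condition.
\end{remark}

\begin{remark}\rm
Several ingredients are borrowed. The intermediate norms are those of Peetre's $K$-method \cite{BL}. Using such norms to weaken the singularity of an analytic semigroup is classical \cite{Lun}, as are time weights at $t=0$ \cite{FK}; for fractional powers in chemotaxis see \cite{HW}. The continuity arguments follow \cite{WW}. Step 1 of Lemma \ref{link} is a standard argument, used for instance in \cite[Lemma 4.3]{WW}. Lemma \ref{crit} is a version of the criterion in \cite[Proposition 3.1]{Wang}, which allows any exponent above $n/2+1$. Lemma \ref{plane} follows \cite[Lemma 4.1]{WW} and \cite[Lemma 4.1]{Wang}. Our contribution is to replace the gradient estimates of those papers by \eqref{key} and Step 2 of Lemma \ref{link}. Apart from textbook facts, we quote only Amann's local theory and the usual heat semigroup estimates.
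\end{remark}

Section 2 contains the local theory and the semigroup estimate. In Section 3 we pass regularity along the cascade and prove Theorems \ref{t1} and \ref{t2}. Theorems \ref{t3} and \ref{t4} follow in Sections 4 and 5.

\section{Local existence and preliminaries}

In the order $(v,u,w)$, the diffusion matrix of \eqref{1.1} is upper triangular with unit diagonal. Amann's theory \cite[Theorems 14.4, 14.6 and 15.5]{Amann} and the maximum principle therefore give the following standard statement (cf.\ \cite[Lemma 2.1]{TW}).

\begin{lem}\label{local}
There are $T_m\in(0,\yy]$ and a nonnegative solution of \eqref{1.1} with
\[
u,v,w\in C([0,T_m);W^1_q(\oo))\cap C^{2,1}(\bar\oo\times(0,T_m))\quad\text{for all }q\in(n,\yy).
\]
If $T_m<\yy$, then $(u,v,w)(t)$ is unbounded in $[W^1_q(\oo)]^3$ as $t\to T_m$, for each such $q$.
\end{lem}

This solution is also unique among nonnegative classical solutions that are merely continuous up to $t=0$. Indeed, let $(U,V,W)$ be its difference with another one on $[0,T]\subset[0,T_m)$, and put $y=\|U\|_2^2+\|V\|_2^2+\|W\|_2^2$. As $q>n$, we have $\|U\nn w\|_2\le C\|U\|_{2q/(q-2)}\le\delta\|\nn U\|_2+C_\delta\|U\|_2$ for each $\delta>0$, and likewise for $V\nn u$. Testing the three difference equations gives
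\[
\tfrac{d}{dt}\|V\|_2^2\le C\|\nn U\|_2^2+Cy,\quad
\tfrac{d}{dt}\|U\|_2^2+\|\nn U\|_2^2\le C\|\nn W\|_2^2+Cy,\quad
\tfrac{d}{dt}\|W\|_2^2+\|\nn W\|_2^2\le Cy .
\]
Adding these with weights $1,C,C^2$ and using Gronwall's lemma, we get $y\equiv0$.

Both population equations have the form
\begin{equation}\label{z}
z_t=\Delta z-\nn\cdot(z\nn\psi)+\eta(z-z^k),\qquad (z,\psi,\eta,k)=(u,\chi w,\eta_1,m)\ \text{ or }\ (v,\xi u,\eta_2,l).
\end{equation}
Write $z_0=z(0)$ and $I_t=(\max\{t-1,0\},t)$. We have $\frac d{dt}\ii z=\eta\ii z-\eta\ii z^k$, so $\|z(t)\|_1=\|z_0\|_1$ if $\eta=0$. If $\eta>0$, the inequality $\ii z^k\ge|\oo|^{1-k}\|z\|_1^k$ and an integration over $I_t$ give
\begin{equation}\label{mass}
\|z(t)\|_1\le L:=\max\{\|z_0\|_1,|\oo|\},\qquad \int_{I_t}\ii z^k\le(1+\eta^{-1})L,\qquad 0<t<T_m .
\end{equation}
By comparison, $0\le w\le\max\{\|w_0\|_\yy,r_*/\mu\}$. Hence $f:=(1-\mu-\lambda(u+v))w+r$ satisfies
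\begin{equation}\label{w}
w_t=\Delta w-w+f,\qquad |f|\le C(\lambda,\mu)\,(1+u+v)(\|w_0\|_\yy+r_*).
\end{equation}

Fix $q\in(n,\yy)$, and let
\[
X_0=W^1_q(\oo),\qquad X_1=\{\vp\in W^2_q(\oo):\ \partial_\nu\vp=0\text{ on }\partial\oo\}.
\]
The space $X_0$ embeds in $C(\bar\oo)$ and is an algebra. For $\vp\in X_0$ and $0<\theta<1$ define
\[
K(h,\vp)=\inf_{\vp_1\in X_1}\big(\|\vp-\vp_1\|_{X_0}+h\|\vp_1\|_{X_1}\big),\qquad
\|\vp\|_{X_\theta}=\sup_{h>0}h^{-\theta}K(h,\vp).
\]
We need nothing about these norms beyond their definition. Each $K(h,\cdot)$ is a continuous seminorm on $X_0$, so Minkowski's integral inequality holds for $\|\cdot\|_{X_\theta}$. For $\vp\in X_1$ we have $K(h,\vp)\le\min\{\|\vp\|_{X_0},h\|\vp\|_{X_1}\}$, and so
\begin{equation}\label{int}
\|\vp\|_{X_\theta}\le\|\vp\|_{X_0}^{1-\theta}\|\vp\|_{X_1}^\theta .
\end{equation}

Let $S(t)=e^{-t}e^{t\Delta}$, where $e^{t\Delta}$ is the Neumann heat semigroup, and put
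\[
\omega_a(t)=t^{-a}e^{-t/2},\qquad\text{so that}\quad\omega_a(t/2)\,\omega_b(t/2)=2^{a+b}\omega_{a+b}(t).
\]
The operators $S(t)$ are order preserving contractions on $L^\yy(\oo)$. The standard estimates \cite[Lemma 1.3]{W10} and \cite[Lemma 3.3]{FIWY} give, for $t>0$ and $n<\rho<\yy$,
\begin{gather}
\|S(t)\vp\|_\yy+\|S(t)\nn\cdot F\|_\yy\le C\omega_{\frac12+\frac n{2\rho}}(t)\big(\|\vp\|_\rho+\|F\|_\rho\big),\label{S1}\\
\|S(t)\vp\|_{X_0}+\|S(t)\nn\cdot F\|_q\le C\omega_{\frac12}(t)\big(\|\vp\|_q+\|F\|_q\big),\label{S2}\\
\|S(t)\vp\|_{X_0}\le C\omega_0(t)\|\vp\|_{X_0}.\label{S3}
\end{gather}
As usual, $S(t)\nn\cdot F$ is defined by $\ii\zeta\,S(t)\nn\cdot F=-\ii F\cdot\nn S(t)\zeta$. It equals $S(t)$ applied to the function $\nn\cdot F$ when $F\in W^1_q(\oo)^n$ and $F\cdot\nu=0$.

The third inequality in the next lemma is the main tool of the paper.

\begin{lem}\label{semi}
Let $0\le\sigma<1$ and $0<\theta<1$. There is $C=C(\sigma,\theta,q,\oo)$ such that for all $t>0$,
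\begin{gather}
\|S(t)\vp\|_{X_\sigma}\le C\omega_{\frac\sigma2}(t)\|\vp\|_{X_0},\qquad
\|S(t)\vp\|_{X_\sigma}\le C\omega_{\frac{1+\sigma}2}(t)\|\vp\|_q,\label{lin}\\
\|S(t)\nn\cdot(z\nn\psi)\|_{X_\sigma}\le C\omega_{1-\frac{\theta-\sigma}2}(t)\,\|z\|_\yy^{1-\theta}\|z\|_{X_0}^\theta\|\psi\|_{X_\theta},\label{key}
\end{gather}
for all functions $\vp,z,\psi$ on $\oo$ for which the right-hand sides are finite.
\end{lem}

\begin{proof}
For $\vp\in X_0$ we have $S(t)\vp\in X_1$ and $\Delta S(t)\vp=S(t)\nn\cdot(\nn\vp)$. The elliptic $W^2_q$ estimate and \eqref{S2} yield
\[
\|S(t)\vp\|_{X_1}\le C\big(\|\Delta S(t)\vp\|_q+\|S(t)\vp\|_q\big)\le C\omega_{\frac12}(t)\|\vp\|_{X_0}.
\]
With \eqref{S3} and \eqref{int}, this proves the first inequality in \eqref{lin}. Since $S(t)=S(t/2)S(t/2)$, it now suffices to prove the other two for $\sigma=0$. The second one is then part of \eqref{S2}.

For \eqref{key}, let $z\not\equiv0$ and $\psi_1\in X_1$. Using \eqref{S2} twice, with $t/2$ in place of $t$, we get
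\[
\|S(t)\nn\cdot(z\nn(\psi-\psi_1))\|_{X_0}\le C\omega_1(t)\|z\|_\yy\|\psi-\psi_1\|_{X_0}.
\]
The field $z\nn\psi_1$ lies in $W^1_q(\oo)^n$ and has zero normal component. Hence one use of \eqref{S2} gives
\[
\|S(t)\nn\cdot(z\nn\psi_1)\|_{X_0}\le C\omega_{\frac12}(t)\|\nn\cdot(z\nn\psi_1)\|_q\le C\omega_{\frac12}(t)\|z\|_{X_0}\|\psi_1\|_{X_1}.
\]
Add these and take the infimum over $\psi_1$. With $h=t^{1/2}\|z\|_{X_0}/\|z\|_\yy$, the result is
\[
\|S(t)\nn\cdot(z\nn\psi)\|_{X_0}\le C\omega_1(t)\|z\|_\yy K(h,\psi)\le C\omega_1(t)\|z\|_\yy\,h^\theta\|\psi\|_{X_\theta},
\]
which is \eqref{key} for $\sigma=0$.
\end{proof}

\section{Proofs of Theorem \ref{t1} and Theorem \ref{t2}}

Set $\alpha=(q-2)/(4q)\in(0,\frac14)$. For $T\in(0,T_m)$, $0\le\theta<1$ and $1\le p<\yy$, define
\[
[\vp]_\theta=\sup_{0<t\le T}\Big(\|\vp(t)\|_{X_0}+\min\{1,t\}^{\theta/2}\|\vp(t)\|_{X_\theta}\Big),\qquad
\av{\vp}_p=\sup_{0<t\le T}\Big(\int_{I_t}\|\vp(s)\|_p^p\ds\Big)^{1/p}.
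\]
No constant below depends on $T$. The first three lemmas hold for all $\eta_1,\eta_2\ge0$ and $m,l>1$. We start with the nutrient.

\begin{lem}\label{nut}
There is $C=C(q,\lambda,\mu,\oo)$ such that $[w]_{2\alpha}\le C\big(1+\av{u+v}_q\big)\big(\|w_0\|_{X_0}+r_*\big)$.
\end{lem}

\begin{proof}
Let $\sigma\in\{0,2\alpha\}$ and $q'=q/(q-1)$. By \eqref{w}, $w(t)=S(t)w_0+\int_0^tS(t-s)f(s)\ds$. We apply \eqref{lin}, and then H\"older's inequality on each of the intervals $I_t,I_{t-1},\dots$, to obtain
\[
\|w(t)\|_{X_\sigma}\le Ct^{-\sigma/2}\|w_0\|_{X_0}+C\av f_q\sum_{j=0}^\yy\big\|\omega_{\frac{1+\sigma}2}\big\|_{L^{q'}(j,j+1)} .
\]
The series is finite because $\frac{1+\sigma}2\le\frac34-\frac1{2q}<\frac1{q'}$ for $q>2$. The bound for $f$ in \eqref{w} finishes the proof.
\end{proof}

Next we transfer regularity from a signal to the density that follows it.

\begin{lem}\label{link}
Let $(z,\psi,\eta,k)$ be as in \eqref{z}, let $0\le\sigma<\theta<1$, and suppose that $[\psi]_\theta\le R$. Then
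\[
\sup_{0\le t\le T}\|z(t)\|_\yy\le C\|z_0\|_\yy\qquad\text{and}\qquad[z]_\sigma\le C\|z_0\|_{X_0}.
\]
If $\eta=0$, then $C$ depends only on $R,\sigma,\theta,q,\oo$. If $\eta>0$, it depends in addition on $\eta,k,\|z_0\|_\yy$.
\end{lem}

\begin{proof}
By Lemma \ref{local}, the numbers $N=\max_{[0,T]}\|z(t)\|_\yy$ and $Y=\max_{[0,T]}\|z(t)\|_{X_0}$ are finite, and
\begin{equation}\label{duh}
z(t)=S(t)z_0+\int_0^tS(t-s)g(s)\ds-\int_0^tS(t-s)\nn\cdot(z\nn\psi)(s)\ds,\qquad g=(1+\eta)z-\eta z^k.
\end{equation}

{\it Step 1: The bound in $L^\yy$.} Let $\rho=(n+q)/2$ and $\gamma=1/\rho-1/q\in(0,1)$. Conservation of mass, or \eqref{mass} if $\eta>0$, gives $\|z(t)\|_1\le C\|z_0\|_\yy$. By H\"older's inequality,
\[
\|z\|_\rho+\|z\nn\psi\|_\rho\le\big(|\oo|^{1/q}+R\big)\|z\|_{1/\gamma}\le C\|z_0\|_\yy^\gamma N^{1-\gamma}\quad\text{on }(0,T].
\]
We have $z\ge0$ and $g\le(1+\eta)z$, and the kernel in \eqref{S1} is integrable on $(0,\yy)$. Hence \eqref{duh} yields $N\le\|z_0\|_\yy+C\|z_0\|_\yy^\gamma N^{1-\gamma}$. By Young's inequality, $N\le C\|z_0\|_\yy$.

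{\it Step 2: The bound in $X_\sigma$.} Put $A=\|z_0\|_{X_0}$. Step 1 gives $N\le CA$ and $|g|\le CA$, while $\|\psi(s)\|_{X_\theta}\le R(1+s^{-\theta/2})$ by hypothesis. For $\tau\in\{0,\sigma\}$ and $0<t\le T$, we apply Lemma \ref{semi} to the three terms in \eqref{duh}:
\[
\|z(t)\|_{X_\tau}\le CAt^{-\tau/2}+CA+CA^{1-\theta}Y^\theta\int_0^t\omega_{1-\frac{\theta-\tau}2}(t-s)\,(1+s^{-\theta/2})\ds .
\]
Since $\tau<\theta$, the last integral is at most
\[
\int_0^\yy\omega_{1-\frac{\theta-\tau}2}(s)\ds+\int_0^t(t-s)^{-1+\frac{\theta-\tau}2}s^{-\frac\theta2}\ds\le C(1+t^{-\tau/2}).
\]
Thus
\[
\|z(t)\|_{X_\tau}\le C\big(A+A^{1-\theta}Y^\theta\big)(1+t^{-\tau/2}).
\]
Taking $\tau=0$ and using Young's inequality, we get $Y\le CA$. Taking $\tau=\sigma$ then gives $[z]_\sigma\le CA$.
\end{proof}

The two lemmas combine into a boundedness criterion.

\begin{lem}\label{crit}
Suppose that for some $q\in(n,\yy)$ the quantity $\av{u+v}_q$ is bounded independently of $T\in(0,T_m)$. Then $T_m=\yy$ and \eqref{bound} holds.
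\end{lem}

\begin{proof}
Lemma \ref{nut} bounds $[w]_{2\alpha}$. Lemma \ref{link} with $(\theta,\sigma)=(2\alpha,\alpha)$ then bounds $[u]_\alpha$, and with $(\theta,\sigma)=(\alpha,0)$ it bounds $[v]_0$. So $u,v,w$ are bounded in $W^1_q(\oo)$ on $(0,T_m)$, and $T_m=\yy$ by Lemma \ref{local}. In particular $u$ and $v$ are bounded functions. The hypothesis therefore holds for every $q\in(n,\yy)$, and \eqref{bound} follows.
\end{proof}

It remains to verify the criterion. Without sources, a continuity argument suffices.

\begin{lem}\label{small}
Let $\eta_1=\eta_2=0$ and $D=\|u_0\|_\yy+\|v_0\|_\yy$. There is $\kappa=\kappa(q,\lambda,\mu,\oo)>0$ such that
\begin{equation}\label{cond}
\chi(1+D)\big(\|w_0\|_{X_0}+r_*\big)\le\kappa\qquad\text{and}\qquad\xi\|u_0\|_{X_0}\le\kappa
\end{equation}
imply $T_m=\yy$ and \eqref{bound}.
\end{lem}

\begin{proof}
Let $C_1\ge1$ be a constant for Lemma \ref{link} with $\eta=0$ and $R=1$, valid for both $(\theta,\sigma)=(2\alpha,\alpha)$ and $(\alpha,0)$. Put $E(t)=\|u(t)\|_\yy+\|v(t)\|_\yy$, and suppose that $E\le2C_1D$ on $[0,T]$. By Lemma \ref{nut},
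\[
[w]_{2\alpha}\le C_2(1+D)\big(\|w_0\|_{X_0}+r_*\big),\qquad C_2=C_2(q,\lambda,\mu,\oo).
\]
Choose $\kappa=1/\max\{C_1,C_2\}$. Then $[\chi w]_{2\alpha}\le1$, so Lemma \ref{link} gives
\[
\|u(t)\|_\yy\le C_1\|u_0\|_\yy\ \text{ on }[0,T],\qquad[\xi u]_\alpha\le C_1\xi\|u_0\|_{X_0}\le1 .
\]
A second application gives $\|v(t)\|_\yy\le C_1\|v_0\|_\yy$, and therefore $E\le C_1D$ on $[0,T]$. Since $E$ is continuous and $E(0)=D<2C_1D$, it never reaches the value $2C_1D$. Lemma \ref{crit} now applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Under the hypothesis of Theorem \ref{t1} we have $D\le M+C\varepsilon$, by the embedding $X_0\hookrightarrow L^\yy(\oo)$. So \eqref{cond} holds once $\chi(1+M+C\varepsilon)\varepsilon\le\kappa$ and $\xi\varepsilon\le\kappa$. For Theorem \ref{t2}, take
\[
\chi_0=\frac{\kappa}{(1+D)(\|w_0\|_{X_0}+r_*)},\qquad\xi_0=\frac\kappa{\|u_0\|_{X_0}} .
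\]
In both cases Lemma \ref{small} gives the conclusion.
\end{proof}

\section{Proof of Theorem \ref{t3}}

In the plane, the criterion can be reached from two $L^2$ estimates.

\begin{lem}\label{plane}
Let $n=2$, $\eta_1>0$, $m\ge2$ and $\eta_2\ge0$. If $\av v_2\le B$, then $\av u_3\le C$, where $C$ depends on $B$ and the data, but not on $\xi$ or $T$.
\end{lem}

\begin{proof}
By \eqref{mass} and $m\ge2$ we have $\av u_2\le C$, and hence $\av f_2\le C$ by \eqref{w}. Testing \eqref{w} by $-\Delta w$ gives
\[
\frac d{dt}\|\nn w\|_2^2+2\|\nn w\|_2^2+\|\Delta w\|_2^2\le\|f\|_2^2 .
\]
Thus $\|\nn w(t)\|_2^2\le\|\nn w_0\|_2^2+\int_0^te^{-2(t-s)}\|f(s)\|_2^2\ds\le C$ on $[0,T]$. Integrating the inequality over $I_t$, we get $\av{\Delta w}_2\le C$.

Let $y=\|u\|_2^2$. We test the first equation by $u$ and use the Gagliardo-Nirenberg inequality $\|u\|_4^2\le C\|u\|_2(\|\nn u\|_2+\|u\|_2)$:
\[
y'+2\|\nn u\|_2^2+2\eta_1\ii u^{m+1}=-\chi\ii u^2\Delta w+2\eta_1y\le2\|\nn u\|_2^2+C\big(1+\|\Delta w\|_2^2\big)y .
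\]
With $H=C(1+\|\Delta w\|_2^2)$, this reads
\begin{equation}\label{y}
y'+2\eta_1\ii u^{m+1}\le Hy,\qquad\text{where}\quad\int_{I_t}H\le C\ \text{ for }0<t\le T.
\end{equation}
By Gronwall's lemma, $y(t)\le Cy(s)$ for all $s\in\overline{I_t}$. If $t\le1$ we take $s=0$. If $t>1$ we average over $s\in I_t$ and use $\av u_2\le C$. In either case $y(t)\le C$. Integrating \eqref{y} over $I_t$ now gives $\av u_{m+1}\le C$, and $m+1\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $q=3$, and let $C_1$ be as in the proof of Lemma \ref{small}. Suppose that $\|v(t)\|_\yy\le2C_1\|v_0\|_\yy$ on $[0,T]$. Lemmas \ref{plane}, \ref{nut} and \ref{link} give in turn
\[
\av{u+v}_3\le C,\qquad[w]_{2\alpha}\le C,\qquad[u]_\alpha\le C_3,
\]
with constants independent of $\xi$ and $T$. Set $\xi_0=1/C_3$. If $\xi\le\xi_0$, then $[\xi u]_\alpha\le1$. Since $\eta_2=0$, Lemma \ref{link} yields $\|v(t)\|_\yy\le C_1\|v_0\|_\yy$ on $[0,T]$. By continuity, $\|v(t)\|_\yy$ never reaches $2C_1\|v_0\|_\yy$. Hence $\av{u+v}_3\le C$ for all $T<T_m$, and Lemma \ref{crit} applies.
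\end{proof}

\section{Proof of Theorem \ref{t4}}

With a second source, the bound on $v$ required in Lemma \ref{plane} is automatic.

\begin{proof}[Proof of Theorem \ref{t4}]
By \eqref{mass}, $\av v_l\le C$ for all $T<T_m$. As $l>2$, Lemma \ref{plane} gives $\av u_3\le C$. Lemma \ref{crit} therefore applies with $q=\min\{l,3\}>2=n$.
\end{proof}

\end{document}
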